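# Homological Real trace methods in all degrees and at all heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Gerhardt, Keenan, Moreno and Quigley constructed a spectral sequence for the continuous Bredon homology of Real topological negative cyclic homology. They produced infinite cycles from classes of degree $k\rho$ or $k\rho+1$, and computed the spectral sequence for $BP_{\mathbb R}\langle n\rangle$ when $n\le2$. We remove both restrictions. We prove the infinite cycle theorem in every $RO(C_2)$-degree. We also compute $H^c_\star\mathrm{TCR}^-(BP_{\mathbb R}\langle n\rangle)$ for every $n$ and every $\mathbb E_\sigma$-$MU_{\mathbb R}$-algebra structure.

## 1. Introduction

Let $H=H\underline{\mathbb F}_2$, let $\sigma$ be the sign representation of $C_2$, and let $\rho=1+\sigma$. Let $a\in H_{-\sigma}$ and $u\in H_{1-\sigma}$ be the usual classes. For a $C_2$-spectrum $X$ with twisted action of the circle $\mathbb T$, the paper [CGKMQ] constructs a spectral sequence

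$$E^2=H_\star(X)[y]\Longrightarrow H^c_\star(X^{h\mathbb T}),\qquad |y|=-\rho,\qquad d^2x=y\,\bar\sigma x. \tag{1}$$

Here $\bar\sigma$ is the Connes operator. This is the Real analogue of the spectral sequence of Bruner and Rognes [BR]. For $X=\mathrm{THR}(A)$ it computes $H^c_\star\mathrm{TCR}^-(A)$.

### Previous results

To my knowledge, the best results on the differentials in (1) are the following.

* [CGKMQ, Theorem B] produces $2r$ infinite cycles from a differential $d^{2r}x$ in a $C_2$-$\mathbb E_\infty$-ring, provided that $|x|=k\rho$ or $k\rho+1$. The authors leave the other degrees open [CGKMQ, §6].
* [CGKMQ, Theorem D] computes $E^\infty$ for $\mathrm{THR}(BP_{\mathbb R}\langle n\rangle)$, provided that $BP_{\mathbb R}\langle n\rangle$ is a $C_2$-$\mathbb E_\infty$-ring. Such a structure is known only for $n\le 2$, and does not exist for $n\ge4$ [L]. The authors expect some of their results to extend to conjectural $\mathbb E_{2\sigma+1}$-forms.

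The Real syntomic computations of [AKKQ] are likewise for $n\le2$. Quinn and Zhu [QZ] constructed $\mathbb E_\sigma$-$MU_{\mathbb R}$-algebra structures on $BP_{\mathbb R}\langle n\rangle$ for all $n$. These suffice to define THR, but give it neither a product nor power operations.

### New results

Put $w(2i)=i\rho$ and $w(2i-1)=i\rho-1$. Let $Q^{w(j)}$ be Wilson's power operations [W1, W2].

**Theorem 1.** *Let $R$ be a $C_2$-$\mathbb E_\infty$-ring with twisted $\mathbb T$-action, and let $p,q$ be any integers. Suppose $x\in H_{p+q\sigma}R$ survives to $E^{2r}$, with $d^{2r}x=y^r\delta x$. Put $j_0=\min(2p,2q+1)$ and $m=j_0+2r-1$. Then the $2r$ classes*

$$Q^{w(j)}x+\alpha_j\,x\,\delta x,\qquad j_0\le j\le m,$$

*lift to $H^c_\star(R^{h\mathbb T})$, and so are infinite cycles. The coefficients are:*

* *$\alpha_m=a^{q-p}$ and $\alpha_{m-1}=a^{q-p+1}$ if $p\le q$;*
* *$\alpha_m=1$ if $p=q+1$;*
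* *$\alpha_j=0$ in all other cases.*

The operations with $j<j_0$ vanish on $x$. The case $p=q+1$ is [CGKMQ, Theorem B(b)]. The case $p=q$ corrects [CGKMQ, Theorem B(a)], which omits the coefficient $\alpha_{m-1}=a$; see Remark 3.2.

From now on $MU_{\mathbb R}$ is localized at 2. Let $\bar v_0=2$, and let $\bar v_i\in\pi_{(2^i-1)\rho}MU_{\mathbb R}$ lift the Hazewinkel generators. A *form of $BP_{\mathbb R}\langle n\rangle$* will mean a connective $\mathbb E_\sigma$-$MU_{\mathbb R}$-algebra $A$ with $A/(\bar v_0,\dots,\bar v_n)\simeq H$.

Forms exist for all $n\ge0$. Indeed, complete $\bar v_1,\dots,\bar v_n$ to polynomial generators of $\pi_{*\rho}MU_{\mathbb R}$ and kill the added generators. The quotient is an $\mathbb E_\sigma$-$MU_{\mathbb R}$-algebra by [QZ, Theorem A], and it satisfies the condition by the reduction theorem [HK, HHR].

Write $\xi_i,\tau_i$ for the *conjugate* Hu–Kriz generators of $\mathcal A=H_\star H$. Let $\mathcal K_n\subset\mathcal A$ be the $H_\star$-subalgebra generated by

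$$\xi_1^2,\dots,\xi_{n+1}^2\qquad\text{and}\qquad \xi_i,\ \tau_i\quad(i\ge n+2).$$

Put $\omega_j=\xi_j\,\bar\sigma\xi_j\in H_\star\mathrm{THR}(MU_{\mathbb R})$.

**Theorem 2.** *Let $n\ge0$, let $A$ be any form of $BP_{\mathbb R}\langle n\rangle$, and let $Z$ be the homology of $H_\star\mathrm{THR}(A)$ with respect to $\bar\sigma$.*

*(a) $Z$ is free over $\Lambda_{H_\star}(\omega_1,\dots,\omega_{n+1})$. The augmentation $\mathrm{THR}(A)\to H$ induces an isomorphism of $\mathcal A$-comodules $Z/(\omega_1,\dots,\omega_{n+1})\cong\mathcal K_n$.*

*(b) As an $H$-module with twisted $\mathbb T$-action, $H\wedge\mathrm{THR}(A)$ is a wedge of modules $\Sigma^VH$ with trivial action and induced modules $\mathbb T_+\wedge\Sigma^VH$.*

*(c) The spectral sequence (1) collapses at $E^4$, and as $H_\star[y]$-modules*

$$H^c_\star\mathrm{TCR}^-(A)\cong\bigl(\mathcal K_n\otimes\Lambda(\omega_1,\dots,\omega_{n+1})\bigr)[[y]]\ \oplus\ \operatorname{im}\bar\sigma .$$

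*The summand $\operatorname{im}\bar\sigma$ is $H_\star$-free, lies in filtration zero, and is killed by $y$.*

Thus the formula of [CGKMQ, Theorem D] holds at every height. It holds as a statement about modules, since $\mathrm{THR}(A)$ need not be a ring.

For Theorem 1, we find the cycles on the antidiagonal of an extended square. For Theorem 2, we first prove collapse on geometric fixed points. Any remaining differential then lands in the negative cone of $H_\star$, and we exclude it using the Steenrod coaction.

## 2. Preliminaries

Homotopy orbits and fixed points are $C_2$-parametrized. We write $X^e$ and $X^\Phi$ for the underlying spectrum and the geometric fixed points. Unless another group is named, "equivariant" refers to the twisted $\mathbb T$-action.

**Coefficients** [HK]. We have $H_\star=H^+\oplus J$, where $H^+=\mathbb F_2[a,u]$ and $J=\mathbb F_2\{\theta/a^iu^j\}$ is a square-zero ideal with $|\theta|=2\sigma-2$.

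A class of degree $p+q\sigma$ has *fixed degree* $p$ and *Chow degree* $c=p-q$. Thus $c(a)=1$, $c(u)=2$ and $c(\theta)=-4$. Consequently

$$(H_\star)_{c=1}=\mathbb F_2a,\qquad (H_\star)_{c=0}=\mathbb F_2,\qquad (H_\star)_{c=-1,-2,-3}=0,\qquad J=(H_\star)_{c\le-4}. \tag{2}$$

The dual Steenrod algebra is

$$\mathcal A=H_\star[\xi_{i+1},\tau_i: i\ge0]/(\tau_i^2=u\xi_{i+1}+a\tau_{i+1}),$$

with $|\xi_i|=(2^i-1)\rho$ and $|\tau_i|=(2^i-1)\rho+1$. The right unit fixes $a$ and $\theta$, and sends $u$ to $u+a\tau_0$. With $\xi_0=1$, the coproduct is

$$\psi\xi_k=\sum_i\xi_i\otimes\xi_{k-i}^{2^i},\qquad \psi\tau_k=1\otimes\tau_k+\sum_i\tau_i\otimes\xi_{k-i}^{2^i}.$$

Restriction sends $\xi_i$ to $\zeta_i^2$ and $\tau_i$ to $\zeta_{i+1}$, where the $\zeta_i$ are the conjugate Milnor generators. If $W$ is an $H$-module, then $H_\star W=\mathcal A\otimes_{H_\star}\pi_\star W$, and its primitives are $\pi_\star W$.

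**The spectral sequence** [CGKMQ, §§3–5]. Put $M=H\wedge X$. Then (1) is the spectral sequence of the tower $M_r=F(S(\mathbb C^r)_+,M)^{\mathbb T}$, and $H^c_\star(X^{h\mathbb T})=\lim_r\pi_\star M_r$. The differentials are $y$-linear comodule maps.

A class $x\in H_VX$ survives to $E^{2r}$ exactly when it extends to an equivariant map

$$x':S(\mathbb C^r)_+\wedge S^V\to M.$$

In that case $d^{2r}x=y^r\delta x$, where $\delta x$ is the restriction of $x'$ to the second summand of the splitting of $C_2$-spectra $S(\mathbb C^r)_+\simeq S^0\vee S^{r\rho-1}$. Every representative $\delta x$ arises from some $x'$.

We have $\bar\sigma^2=0$, and $-1\in\mathbb T$ acts by $\mu=1+a\bar\sigma$. For an equivariant pairing,

$$\bar\sigma(xz)=\bar\sigma(x)z+x\bar\sigma(z)+a\,\bar\sigma(x)\bar\sigma(z). \tag{3}$$

Call $x\in H_VX$ *liftable* if it comes from $\pi_VM^{h\mathbb T}$. Equivalently, it is represented by an equivariant map $S^V\to M$, with trivial action on $S^V$. By the Milnor sequence, this is also equivalent to lifting to continuous homology.

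## 3. Proof of Theorem 1

### The operations

Let $\epsilon$ be the sign representation of $\Sigma_2$. For $V\in RO(C_2)$ put $P_V=(S^{V\otimes\epsilon})_{h\Sigma_2}$, so that the genuine extended square of $S^V$ is $D_2S^V=\Sigma^VP_V$. An actual representation $U$ gives a cofiber sequence

$$\bigl(S(U\otimes\epsilon)_+\wedge S^{V\otimes\epsilon}\bigr)_{h\Sigma_2}\longrightarrow P_V\longrightarrow P_{V+U}. \tag{4}$$

For $U=1$, we call the first map the *bottom cell* $S^V\to P_V$.

Wilson's operations are given by classes $e_j\in H_{w(j)}P_V$ that are compatible with the maps $P_V\to P_{V+U}$. For $x$ of degree $V$, the class $Q^{w(j)}x$ is the image of $\Sigma^Ve_j$ under the induced map $H\wedge D_2S^V\to H\wedge R$. When $V=w(l)$, the $e_j$ with $j\ge l$ form a basis, and $e_l$ is the bottom cell [W1, Theorem 2.15; W2, §1.2].

We need two consequences.

**(i)** If $V=k\rho$ or $k\rho+1$, then the $e_j$ with $j\ge\dim V$ form a basis, and the other $e_j$ vanish. For $k\rho$, the vanishing follows from (2). For $k\rho+1$, cone off the bottom cell of $P_{k\rho}$.

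**(ii)** If $V=w(l)$ with $l$ odd, then $e_{l-1}=ae_l$, and $e_j=0$ for $j<l-1$. This holds because $P_{w(l-1)}\to P_{w(l-1)+\sigma}=P_V$ is multiplication by $a$ on bottom cells.

### The antidiagonal

Let $S=S(\mathbb C^r)$, and let $S^-=S(r\rho\otimes\epsilon)$ be $S$ with the antipodal $\Sigma_2$-action. Put

$$T_V=(S^-_+\wedge S^{V\otimes\epsilon})_{h\Sigma_2},$$

with $\mathbb T$ acting on $S^-$ by scalars. The map $v\mapsto(v,-v)$ commutes with $O(2)\times\Sigma_2$. It therefore induces an equivariant map

$$\Delta^-:\Sigma^VT_V\to D_2(S_+\wedge S^V).$$

**Lemma 3.1.** *Let $V=k\rho$ or $k\rho+1$. Then $H_\star T_V$ has a basis of liftable classes $\tilde e_j$, for $\dim V\le j<\dim V+2r$, which map to $e_j\in H_\star P_V$.*

*Proof.* The basis comes from (i) and from (4) with $U=r\rho$.

The underlying spectrum $T_V^e$ is the Thom spectrum of a $\mathbb T$-equivariant virtual bundle over $\mathbb{RP}^{2r-1}$. Its mod 2 cohomology has as a basis the Thom class times the powers of $w_1$ of the tautological line bundle. All these classes extend over the Borel construction for $\mathbb T$, because both bundles are equivariant. So $H\mathbb F_2\wedge T_V^e$ is equivariantly a finite product of shifts of $H\mathbb F_2$ with trivial action. All connecting homomorphisms in the underlying tower are therefore zero.

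Suppose $\tilde e_j$ has been lifted to stage $s$ of the tower. The obstruction to lifting it further lies in $H_{w(j)+s\rho-1}T_V$, in Chow degree $-1$ or $-2$, and it restricts to zero. The basis elements have Chow degree $0$ or $-1$. By (2), the obstruction group is either zero or spanned by one basis element, so restriction is injective on it. Hence the obstruction vanishes, and we obtain compatible lifts to all stages. ∎

*Proof of Theorem 1.* Let $V=p+q\sigma$. Put $V_0=p\rho$ if $p\le q$, and $V_0=q\rho+1$ otherwise. Then $U=V-V_0$ is an actual representation, and $\dim V_0=j_0$. Push the classes of Lemma 3.1 forward along the equivariant map $T_{V_0}\to T_V$, and then along the equivariant composite

$$H\wedge\Sigma^VT_V\xrightarrow{\Delta^-}H\wedge D_2(S_+\wedge S^V)\longrightarrow H\wedge R.$$

The last map is induced by $x'$ and the ring structure. This gives liftable classes $z_j\in H_\star R$ for $j_0\le j\le m$, which we now identify.

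Put $V'=V+r\rho-1$, and split $S_+$ using the base point $o=(1,0,\dots,0)$. As $C_2$-spectra,

$$D_2(S_+\wedge S^V)\simeq D_2S^V\ \vee\ S^{V+V'}\ \vee\ D_2S^{V'}.$$

*The first component* of $\Delta^-$ is the suspension of $T_V\to P_V$. It contributes $Q^{w(j)}x$ to $z_j$.

*The third component* contributes a liftable class. To see this, note that the fiber $\Sigma^{-1}S^{\mathbb C^r}\to S_+$ of $S_+\to S^0$ is equivariant. The fundamental class of its source is liftable, since the obstructions lie in $H_{*\rho-1}=0$. So $\delta x$ is liftable. The map $H\wedge D_2S^{V'}\to H\wedge R$ induced by $\delta x$ can therefore be made equivariant for the trivial action on its source, and its whole image is liftable.

*The second component* is the suspension of the map $\kappa_V:T_V\to S^{V'}$ induced by the collapse

$$S^-_+\to S^-/S((r\rho-1)\otimes\epsilon)=\Sigma_{2+}\wedge S^{r\rho-1},$$

where $r\rho-1=o^\perp$. Indeed, before taking $\Sigma_2$-orbits both maps have coinduced targets, so it suffices to compare their adjoints. Up to suspension, each adjoint is the quotient map $S_+\to S/\{-o\}$ followed by an equivalence. Self-equivalences of spheres act as the identity in $H$-homology.

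So the second component contributes $\kappa_V(\tilde e_j)\,x\,\delta x$. It remains to show that $\kappa_V(\tilde e_j)=\alpha_j$.

By the octahedral axiom for (4), the composite $T_{V_0}\to P_{V_0}\to P_{V_0+r\rho-1}$ is $\kappa_{V_0}$ followed by the bottom cell. Since $V_0+r\rho-1=w(m)$, this says

$$e_j=\kappa_{V_0}(\tilde e_j)\,e_m\quad\text{in } H_\star P_{w(m)}.$$

By (i) and (ii), $\kappa_{V_0}(\tilde e_j)$ is $1$ if $j=m$, is $a$ if $j=m-1$ and $m$ is odd, and is zero otherwise.

Passing from $V_0$ to $V$ multiplies this coefficient by the Euler class of $U$. That class is $a^{q-p}$ if $p\le q$, is $1$ if $p=q+1$, and is $0$ if $p>q+1$. Since $m$ is odd exactly when $p\le q$, the result is $\alpha_j$. ∎

**Remark 3.2.** The coefficient $\alpha_{m-1}$ cannot be dropped. Let $R$ be free on $\mathbb T_+\wedge S^{k\rho}$, with fundamental class $x$, and take $r=1$. Then $Q^{k\rho}x=x^2$, and (3) gives $d^2(x^2)=y\,a(\bar\sigma x)^2$. This is nonzero, because $(\bar\sigma x)^2$ is a basis element of the summand $H_\star D_2S^{k\rho+\sigma}$. The infinite cycle is $x^2+ax\bar\sigma x=x\cdot\mu x$.

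This does not affect the computations of [CGKMQ]. In their applications of this case, $x\bar\sigma x$ is itself an infinite cycle.

## 4. Collapse on geometric fixed points

Write $\Phi_*Y=H_*(Y^\Phi;\mathbb F_2)$, and write $NA=N_e^{C_2}A^e$. The norm map $NH\to H$ induces a ring map $\phi:H\mathbb F_2\to H^\Phi$. It gives a natural isomorphism

$$a^{-1}H_\star Y\cong\Phi_*Y\otimes\mathbb F_2[u,a^{\pm1}]. \tag{5}$$

In particular $\Phi_*Y=a^{-1}H_\star Y/(u,a-1)$. We use the same name for a class and for its image in this quotient.

An $\mathbb E_\sigma$-ring $A$ is a module over $NA$, so $A^\Phi$ is a module over $A^e$.

**Proposition 4.1.** *Let $A$ be an $\mathbb E_\sigma$-ring, $X=\mathrm{THR}(A)$, and $P=H_*(A^e;\mathbb F_2)$. Suppose that $P$ is spanned by restrictions of classes in $H_\star A$, and that $\Phi_*A$ is $P$-free on homogeneous classes $f_i$. Then:*

1. *The homology of $\Phi_*X=\Phi_*A\otimes_P\Phi_*A$ with respect to $1+\mu$ has as a basis the classes $f_i\otimes gf_i$, where $g$ runs through a basis of $P$.*
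2. *In (1), $a^{-1}d^{2r}=0$ for all $r\ge2$.*

*Proof.* By [DMP, Lemma 1.2], there is an equivalence $X^\Phi\simeq A\wedge_{NA}N(A^\Phi)$, equivariant for $\mu_2=\{\pm1\}$.

Put $B=H\mathbb F_2\wedge A^e$. By freeness, $H\mathbb F_2\wedge A^\Phi\simeq B\otimes L$ as a $B$-module, where $L=\bigvee_i\Sigma^{|f_i|}H\mathbb F_2$ and $\otimes$ is over $H\mathbb F_2$. So, as modules with Borel $\mu_2$-action,

$$H\mathbb F_2\wedge X^\Phi\simeq B\otimes_{B\otimes B}(B\otimes L)^{\otimes2}\simeq B\otimes L^{\otimes2}.$$

Here $\mu_2$ acts on $B$ by the involution and swaps the two copies of $L$.

Every action on a shift of $H\mathbb F_2$ by module maps is trivial. Hence restrictions of classes in $H_\star A$ lift to $\pi_*B^{h\mu_2}$, and $B$ is a wedge of trivial modules. Likewise, $L^{\otimes2}$ is a wedge of trivial modules on the $f_i\otimes f_i$ and of induced modules. This proves the first claim. It also shows that the spectral sequence of the tower $F(S(\mathbb R^r)_+,H\mathbb F_2\wedge X^\Phi)^{\mu_2}$ has no differentials after the first.

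The natural map

$$\bigl(F(S(\mathbb C^r)_+,X)^{\mathbb T}\bigr)^\Phi\to F(S(\mathbb R^r)_+,X^\Phi)^{\mu_2}$$

is an equivalence, since on layers it is $(\Sigma^{-s\rho}X)^\Phi\simeq\Sigma^{-s}X^\Phi$. The second claim now follows from (5). ∎

## 5. Excluding the negative cone

Let $\mathfrak m=(a,u)$; this ideal contains $J$. For a module $L$ put $L^+=L/JL$ and $\overline L=L/\mathfrak mL$. If $L$ is free, then $JL=J\otimes_{H^+}L^+$ is the kernel of $L\to a^{-1}L$.

Both $J$ and $\mathfrak m$ are invariant ideals. So $\mathcal A^+$ is a flat Hopf algebroid over $H^+$, and $\overline{\mathcal A}=\mathbb F_2[\xi_i]\otimes\Lambda(\tau_i)$ is a Hopf algebra.

A free module over $H_\star$ or $H^+$ has *finite type* if, for every $p$, only finitely many basis elements have fixed degree at most $p$.

**Lemma 5.1.** *Let $L$ be free of finite type. Any homogeneous lift of a basis of $\overline L$ is a basis of $L$. Consequently, direct summands of $L$ are free of finite type.*

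*Proof.* In each degree, $L^+$ is finite-dimensional and $\mathfrak m^kL^+$ vanishes for large $k$. So the lifts generate $L^+$, and by counting dimensions they form a basis of it. Since $JL=J\otimes_{H^+}L^+$, they form a basis of $L$. For a direct sum decomposition, lift bases of the two reductions separately. ∎

**Lemma 5.2.** *Let $K,K'$ be $\mathcal A^+$-comodules that are free of finite type over $H^+$. Suppose both carry homogeneous $H^+$-linear operators $\omega_j$ that do not lower fixed degree. Assume that:*

1. *$K$ is generated, under $H^+$ and the $\omega_j$, by elements of Chow degree $\ge0$;*
2. *$\overline{K'}$ has no nonzero primitives of Chow degree $\ge3$.*

*Then every homogeneous comodule map $f:K\to J\otimes_{H^+}K'$ of Chow degree $\ge-1$ that commutes with the $\omega_j$ is zero.*

*Proof.* Suppose not, and let $p$ be the least fixed degree on which $f$ is nonzero. By the first assumption, there is an $x$ of fixed degree $p$ with $c(x)\ge0$ and $f(x)\ne0$.

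The augmentation ideal of $\mathcal A^+$ lies in positive fixed degrees. So $\psi x-1\otimes x$ involves only elements of $K$ of fixed degree less than $p$. Hence $f(x)$ is primitive, and its Chow degree is at least $-1$.

Multiplication by $a$ preserves primitives. So does multiplication by $u$ on elements killed by $a$, because $\eta_R(u)=u+a\tau_0$. Multiply $f(x)$ by the largest power of $a$ that does not kill it, and then by the largest such power of $u$. The result is a nonzero primitive of Chow degree $\ge-1$ that is killed by $\mathfrak m$.

The elements killed by $\mathfrak m$ form the subcomodule $\theta\otimes K'\cong\Sigma^{|\theta|}\overline{K'}$. Since $c(\theta)=-4$, this contradicts the second assumption. ∎

## 6. The homology of THR

Fix a form $A$ of $BP_{\mathbb R}\langle n\rangle$. Put $X=\mathrm{THR}(A)$ and $h=2^{n+1}$.

### Classes from $MU_{\mathbb R}$ and $H$

The Quillen splitting and the unit carry the generators of $H_\star BP_{\mathbb R}=H_\star[\xi_i]\subset\mathcal A$ to classes $\xi_i\in H_\star\mathrm{THR}(MU_{\mathbb R})$ [HK]. Put $\lambda_j=\bar\sigma\xi_j$. Then $\omega_j=\xi_j\lambda_j$, and both $\lambda_j$ and $\omega_j$ have Chow degree $-1$.

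**Lemma 6.1.** *The class $\omega_j$ is liftable, $\lambda_j^2=0$, and $\lambda_j$ is primitive.*

*Proof.* By Theorem 1 with $r=1$, the class $Q^{2^j\rho-1}\xi_j+\omega_j$ is liftable. Its first term comes from $H_{*\rho-1}MU_{\mathbb R}=0$. So $\omega_j$ is liftable, and $0=\bar\sigma\omega_j=\lambda_j^2$. By (3), $\bar\sigma$ therefore kills all even powers of the $\xi_i$. Applying $1\otimes\bar\sigma$ to $\psi\xi_j$ gives $\psi\lambda_j=1\otimes\lambda_j$. ∎

Let $\Lambda$ be the exterior $\mathbb F_2$-algebra on $\lambda_1,\dots,\lambda_{n+1}$. Write $(\lambda)$ for its augmentation ideal and $\lambda_I$ for its monomials.

By [DMPR, §5.3], $\pi_\star\mathrm{THR}(H)=H_\star[t]$ with $|t|=\rho$. Hence $H_\star\mathrm{THR}(H)=\mathcal A[t]$, and as in [CGKMQ, §7],

$$\bar\sigma\xi_i=0,\qquad\bar\sigma\tau_i=t^{2^i}. \tag{6}$$

To check (6), note inductively that $\bar\sigma\xi_i$ is primitive of Chow degree $-1$, hence zero. Then $\bar\sigma\tau_i$ is primitive, so it is $0$ or $t^{2^i}$. For $i=0$ it restricts to Bökstedt's generator. Finally, applying (3) to the relation in $\mathcal A$ gives $a(\bar\sigma\tau_i)^2=a\bar\sigma\tau_{i+1}$.

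### The homology of $A$

The condition defining a form gives $\underline\pi_0(A\wedge_{MU_{\mathbb R}}H)=\underline{\mathbb F}_2$. Postnikov truncation of connective $C_2$-spectra is compatible with smash products and norms. So we obtain a map $A\to H$ of $\mathbb E_\sigma$-$MU_{\mathbb R}$-algebras.

Put $W=H\wedge_{NA}A$. This is a module over the commutative $H$-algebra $H\wedge_{NMU_{\mathbb R}}MU_{\mathbb R}$, and there are compatible module maps

$$X\to W\to\mathrm{THR}(H).$$

Being primitive, the $\lambda_j$ give homotopy classes of this $H$-algebra. They therefore act on $\pi_\star W$, compatibly with their action on $H_\star W$.

Let $\mathcal B_n\subset\mathcal A$ be the subalgebra generated by all the $\xi_i$ and by the $\tau_i$ with $i>n$. Carrick, Hill and Ravenel identified it with $H_\star BP_{\mathbb R}\langle n\rangle$; see [CGKMQ, §7.2]. We prove what we need for an arbitrary form.

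**Lemma 6.2.** *The map $H_\star X\to H_\star W$ is split injective over $H_\star\otimes\Lambda$. The module $H_\star A$ is a summand of $\mathcal A$, and $(H_\star A)^+=\mathcal B_n^+$.*

*Proof.* Let $E=MU_{\mathbb R}\wedge_{NMU_{\mathbb R}}NA$, a connective ring. The $E$-module maps $A\to H$ and $A\to A/(\bar v_0,\dots,\bar v_n)$ agree, since both are the quotient onto the discrete module $\underline\pi_0A/2$.

Each $\bar v_i$ has zero Hurewicz image in $H_{*\rho}MU_{\mathbb R}\cong H_{2*}(MU;\mathbb F_2)$. Therefore

$$H\wedge H\simeq\bigvee_{I\subset\{0,\dots,n\}}\Sigma^{|\tau_I|}H\wedge A$$

as $H\wedge E$-modules, where $\tau_I=\prod_{i\in I}\tau_i$. The natural map from $H\wedge A$ is the inclusion of the summand $I=\varnothing$. Applying $-\wedge_{NA}A$ gives a splitting of $H\wedge\mathrm{THR}(MU_{\mathbb R})$-modules, which proves the first claim.

The same decomposition and Lemma 5.1 show that $H_\star A$ is free, with a basis in the same degrees as that of $\mathcal B_n$. We may take the basis to contain the monomials in the $\xi_i$. The other basis elements have degrees $p+q\sigma$ with $q\ge h-1$.

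Consider the quotient map $\pi:\mathcal A^+\to\mathcal A^+/(\xi_i,\tau_j: i\ge1,\ j>n)$. Its target is free on the $\tau_I$, and is concentrated in degrees with $q\le\sum_{i\le n}(2^i-1)<h-1$. So $\pi$ maps $(H_\star A)^+$ into $H^+\cdot1$. Since $(H_\star A)^+$ is a subcomodule, each of its elements $x$ satisfies $(1\otimes\pi)\psi x\in\mathcal A^+\otimes1$.

Write $x=\sum_I b_I\tau_I$ with $b_I\in\mathcal B_n^+$. Then

$$(1\otimes\pi)\psi x=\sum_I(b_I\otimes1)\prod_{i\in I}(\tau_i\otimes1+1\otimes\tau_i).$$

Considering a maximal $I$ with $b_I\neq0$ shows that $x\in\mathcal B_n^+$. Equality follows by counting dimensions. ∎

It follows that $P=H_*(A^e;\mathbb F_2)$ is spanned by restrictions, and that

$$P=\mathbb F_2[\zeta_1^2,\dots,\zeta_{n+1}^2,\zeta_{n+2},\dots],\qquad \Phi_*A=\mathbb F_2[\xi_i,\tau_{n+1}]\subset\Phi_*H=\mathbb F_2[\xi_i,\tau_0].$$

By naturality, $P$ acts on $\Phi_*A$ through $\phi_*$, which we compute as in [CGKMQ, §7.2]. In Chow degree zero, $\mathcal A^+$ is $\mathbb F_2[\xi_i]$, and restriction is injective there. The norm of $\zeta_i$ restricts to $\zeta_i^2$, so it equals $\xi_i$ modulo $J$. Thus, under (5),

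$$\phi_*(\zeta_i)=a^{2^i-1}\xi_i. \tag{7}$$

Consequently $\Phi_*A$ is $P$-free on the classes

$$\xi_I\,\tau_{n+1}^k,\qquad I\subset\{1,\dots,n+1\},\quad k\ge0, \tag{8}$$

and Proposition 4.1 applies to $A$.

### The homotopy of $W$

**Lemma 6.3.** *The module $\pi_\star W$ is free over $H_\star\otimes\Lambda$ on classes $\nu_k$ of degree $kh\rho$, for $k\ge0$, which map to $t^{kh}\in\pi_\star\mathrm{THR}(H)$.*

*Proof.* As in [BW], we will recognize a basis on underlying spectra and on geometric fixed points.

*The underlying spectrum* (compare [AR, AK]). The spectrum $W^e=\mathrm{THH}(A^e;\mathbb F_2)$ is the bar construction on the augmented algebra $H\mathbb F_2\wedge A^e$. Its bar spectral sequence is a spectral sequence of coalgebras, with

$$E^2=\mathrm{Tor}^P(\mathbb F_2,\mathbb F_2)=\Lambda([\zeta_1^2],\dots,[\zeta_{n+1}^2])\otimes\Lambda([\zeta_i]:i\ge n+2).$$

A shortest nonzero differential of least degree would hit a primitive. That primitive would be one of the generators, since their degrees are distinct.

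It cannot be $[\zeta_i]$, which is nonzero in the spectral sequence for $H\mathbb F_2$; that spectral sequence collapses because it lies in even total degrees. A differential hitting $[\zeta_j^2]$ would start in total degree $2^{j+1}$ and filtration at least 3. Its source could involve only the $[\zeta_i^2]$ with $i<j$, whose degrees sum to less than $2^{j+1}$. So the spectral sequence collapses.

The class $\lambda_j$ acts as $[\zeta_j^2]$. The second tensor factor has one class in each degree $2kh$, and it injects into the spectral sequence for $H\mathbb F_2$. Hence $\pi_*W^e$ is $\Lambda$-free, and

$$\pi_*W^e/(\lambda)\xrightarrow{\ \cong\ }\mathbb F_2[t^h]\subset\pi_*\mathrm{THH}(\mathbb F_2).$$

*Geometric fixed points.* By (8),

$$\Phi_*W=\Phi_*H\otimes_P\Phi_*A=\Phi_*H\otimes\Lambda(\ell_1,\dots,\ell_{n+1})\otimes\mathbb F_2[\beta],$$

where $\ell_j=\xi_j\otimes1+1\otimes\xi_j$ and $\beta=\tau_{n+1}\otimes1+1\otimes\tau_{n+1}$. The two units of THR differ by $\mu=1+a\bar\sigma$. So $\lambda_j$ acts as $\ell_j$, and $\beta$ maps to $t^h$ by (6). Hence $\Phi_*W$ is $\Lambda$-free, and

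$$\Phi_*W/(\lambda)\xrightarrow{\ \cong\ }\Phi_*H[t^h]\subset\Phi_*\mathrm{THR}(H).$$

*Construction of $\nu_k$.* Suppose $\nu_i$ has been chosen for $i<k$. The classes $\lambda_I\nu_i$ define a map from a free $H$-module $F$ to $W$. Let $W'$ be its cofiber.

By the two computations above, $F\to W$ is injective on underlying homotopy and on $\Phi_*$. They also show that $(W')^e$ is $2kh$-connective, and that the lowest nonzero group of $\Phi_*W'$ is $\mathbb F_2\{\beta^k\}$, in degree $kh$. All the geometric fixed point spectra here are $H\mathbb F_2$-modules. So $\pi_{kh}(W')^\Phi=\mathbb F_2$, and $\pi_*F^\Phi\to\pi_*W^\Phi$ is injective.

The $C_2$-homotopy orbits of $\Sigma^{-kh\rho}W'$ are connective. By isotropy separation, the generator of $\pi_{kh}(W')^\Phi$ lifts to a class $\nu'\in\pi_{kh\rho}W'$.

The boundary of $\nu'$ in $\pi_{kh\rho-1}F$ vanishes on geometric fixed points, so it lies in $J\pi_\star F$. The basis of $F$ has Chow degrees $\le0$, so $J\pi_\star F$ lies in Chow degrees $\le-4$. The boundary has Chow degree $-1$, and is therefore zero.

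Thus $\nu'$ lifts to a class $\nu_k\in\pi_{kh\rho}W$. Its image in $\Phi_*\mathrm{THR}(H)$ has leading term $t^{kh}$. Its image in $\pi_{kh\rho}\mathrm{THR}(H)=\mathbb F_2\{t^{kh}\}$ is therefore $t^{kh}$.

In the colimit over $k$, the map $F\to W$ is an equivalence on underlying spectra and on geometric fixed points, hence an equivalence. ∎

**Proposition 6.4.** *The module $C=H_\star X$ is free of finite type, and $\overline C$ is $\Lambda$-free. The map $X\to\mathrm{THR}(H)$ induces an isomorphism*

$$\overline C/(\lambda)\cong\overline{\mathcal B}_n[t^h].$$

*Proof.* By Lemma 6.3, $H_\star W$ is free over $H_\star\otimes\Lambda$ and of finite type. Moreover $H_\star W/(\lambda)=\mathcal A[t^h]$, which is a summand of $\mathcal A[t]$. Lemmas 6.2 and 5.1 now give the first two claims. They also show that $C/(\lambda)$ maps isomorphically onto a summand $D$ of $\mathcal A[t]$.

The map $\Phi_*A\otimes\Phi_*A\to\Phi_*X$ is onto. So $a^{-1}D$ is spanned by the products $b\cdot\mu(b')$ with $b,b'\in a^{-1}\mathcal B_n$. By (6), this span is $a^{-1}\mathcal B_n[t^h]$.

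A summand of the free $H^+$-module $\mathcal A^+[t]$ is the intersection of its localization with $\mathcal A^+[t]$. Hence $D^+=\mathcal B_n^+[t^h]$. Now reduce modulo $\mathfrak m$. ∎

## 7. Proof of Theorem 2

Regard $C=H_\star X$ as a complex of comodules with differential $\bar\sigma$, and write $\mathcal H$ for the homology of a complex. By (3), multiplication by $\lambda_j$ and by $\omega_j$ are chain maps.

### Step 1. An upper bound for $\mathcal H(\overline C)$

Filter $\overline C$ by the powers of $(\lambda)$. This is a finite filtration by subcomplexes and, since the $\lambda_j$ are primitive, by subcomodules. Denote the pages of its spectral sequence by $G_s$. Proposition 6.4 gives

$$G_0=\Lambda\otimes\overline{\mathcal B}_n[t^h],$$

with differential the derivation (6).

For $i\ge n+2$, replace the generator $\tau_i$ by the cycle $\tau_i+\tau_{i-1}t^{2^{i-1}}$. The remaining factor $\Lambda(\tau_{n+1})\otimes\mathbb F_2[t^h]$ has homology $\mathbb F_2$. So setting $t=0$ gives an isomorphism of comodules

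$$G_1\cong\Lambda\otimes\overline{\mathcal B}_{n+1}.$$

The next differential is $\Lambda$-linear. It has the form $b\mapsto\sum_j\lambda_j\nabla_jb$, where $\nabla_j$ is a comodule endomorphism of $\overline{\mathcal B}_{n+1}$ of degree $-|\xi_j|$.

We claim that $\nabla_j=\partial/\partial\xi_j$. For $j\le n+1$, the coproduct formulas show that $\partial/\partial\xi_j$ is also a comodule endomorphism of $\overline{\mathcal B}_{n+1}$. A comodule map into $\overline{\mathcal A}$ is determined by its composite with the counit. So it suffices to compare the two maps in degree $|\xi_j|$. Every element of that degree is a polynomial in $\xi_1,\dots,\xi_j$ and comes from $\mathrm{THR}(MU_{\mathbb R})$. There the claim is (3) modulo $\mathfrak m$.

Thus $G_1$ is a de Rham complex in $\xi_1,\dots,\xi_{n+1}$, and

$$G_2=\Lambda(\omega_1,\dots,\omega_{n+1})\otimes\overline{\mathcal K}_n. \tag{9}$$

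In this de Rham complex, $\xi_{j-i}^{2^i}\lambda_j$ is a boundary for $i\ge1$. So $\omega_j$ is primitive in $G_2$. As a comodule, $G_2$ is therefore a sum of copies of $\overline{\mathcal K}_n\subset\overline{\mathcal A}$ indexed by the monomials $\omega_I$. Its primitives are spanned by the $\omega_I$, which have Chow degree $\le0$.

### Step 2. The bound is attained

Choose a homogeneous basis of $\overline C$ consisting of pairs $v,\bar\sigma v$ together with cycles representing a basis of $\mathcal H(\overline C)$. Lift the $v$ and the cycles to $C$, and let $U$ be the span of the lifted $v$.

By Lemma 5.1, $U\oplus\bar\sigma U$ is a contractible free subcomplex of $C$. The quotient $C'$ is free of finite type, with $\overline{C'}=\mathcal H(\overline C)$. The map $C\to C'$ is a chain homotopy equivalence.

Let $\chi$ denote the Poincaré series by fixed degree, in a variable $s$. Let $\widehat H$ be the homology of $\Phi_*X$ with respect to $1+\mu$. Proposition 4.1 and (8) give

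$$\chi(\widehat H)=\chi(P)\cdot\frac{\prod_{j=1}^{n+1}\bigl(1+s^{2(2^j-1)}\bigr)}{1-s^{2h}}=\chi(G_2).$$

For the last equality, the polynomial generators of $\overline{\mathcal K}_n$ account for $\chi(P)$, the $\omega_j$ for the numerator, and the $\tau_i$ with $i\ge n+2$ for $(1-s^{2h})^{-1}$.

By (5), $\mathcal H(a^{-1}C')=\widehat H\otimes\mathbb F_2[u,a^{\pm1}]$. Comparing its dimension in each degree with that of $a^{-1}C'$, and using Step 1, gives coefficientwise inequalities

$$\frac{\chi(\widehat H)}{1-s}\le\frac{\chi(\mathcal H(\overline C))}{1-s}\le\frac{\chi(G_2)}{1-s}.$$

Both must be equalities. So $G_2=G_\infty$, and the differential of $a^{-1}C'$ is zero. Hence the differential of $(C')^+$ is zero.

It follows that $K=\mathcal H(C^+)$ is an $\mathcal A^+$-comodule, free of finite type, with

$$\overline K=\mathcal H(\overline C),\qquad\mathcal H(JC)=J\otimes_{H^+}K.$$

By (9) and Lemma 5.1, $K$ is generated under $H^+$ and the $\omega_j$ by elements of Chow degree $\ge0$. The leading term of a primitive of $\overline K$ is a primitive of $G_\infty$, so all primitives of $\overline K$ have Chow degree $\le0$. Thus Lemma 5.2 applies with $K'=K$.

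### Step 3. The first differential

The connecting homomorphism of $0\to JC\to C\to C^+\to0$ is a comodule map $K\to J\otimes K$. It has degree $\sigma$, hence Chow degree $-1$, and it commutes with the $\omega_j$. By Lemma 5.2, it is zero.

The differential of $C'$ is the composite of $C'\to(C')^+$ with this map, so it is zero. Hence $Z=\mathcal H(C)$ is free of finite type, $Z^+=K$, and

$$C\cong Z\oplus U\oplus\bar\sigma U \tag{10}$$

as complexes of $H_\star$-modules. In particular $E^4\cong Z[y]\oplus\bar\sigma U$.

### Step 4. The higher differentials

Let $r\ge2$, and suppose that $d^{2s}=0$ for $2\le s<r$. Then $d^{2r}:yZ\to y^{r+1}Z$ defines a comodule endomorphism of $Z$ of degree $r\rho-1$, hence of Chow degree $-1$.

This endomorphism commutes with $\omega_j$. Indeed, a lift of $\omega_j$ from Lemma 6.1 acts on $H\wedge X$ by an equivariant map, and so acts on the spectral sequence.

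By Proposition 4.1, the endomorphism vanishes after inverting $a$. So it lands in $JZ$, and since $J^2=0$ it factors through a map $K\to J\otimes K$. This map is zero by Lemma 5.2.

Multiplication by $y$ is injective outside filtration zero, so $y$-linearity gives $d^{2r}=0$ everywhere. By induction, $E^4=E^\infty$.

### Step 5. Parts (b) and (c)

Put $M=H\wedge X$. Every $\bar\sigma$-cycle lifts to $\pi_\star M_2$. Given a lift to $\pi_\star M_r$ with $r\ge2$, the obstruction to lifting further is a boundary in the spectral sequence. By Step 4 it is a $d^2$-boundary. So we can change the lift, without changing its image in $\pi_\star M_{r-1}$, to one that lifts to $\pi_\star M_{r+1}$. Hence every $\bar\sigma$-cycle is liftable.

Each basis element $z$ of $Z$ in (10) now gives an equivariant $H$-module map $\Sigma^{|z|}H\to M$. Each basis element $v$ of $U$ gives an equivariant map $\mathbb T_+\wedge\Sigma^{|v|}H\to M$ that hits $v$ and $\bar\sigma v$. By (10), the wedge of these maps is an equivalence. This proves (b).

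The trivial summands contribute $Z[y]/y^r$ to $\pi_\star M_r$, and hence $Z[[y]]$ to the limit. An induced summand $\mathbb T_+\wedge L$ is the coinduced module $F(\mathbb T_+,\Sigma^\sigma L)$. Its tower $F(S(\mathbb C^r)_+,\Sigma^\sigma L)$ is pro-constant with value $\Sigma^\sigma L$, on which $y$ acts as zero. So the induced summands contribute $\bar\sigma U=\operatorname{im}\bar\sigma$. This proves (c), given (a).

### Step 6. Part (a)

The augmentation $X\to\mathrm{THR}(H)\to H$ induces a comodule map $\varepsilon:Z\to\mathcal A$ that kills each $\omega_jZ$. We first show that it lands in the subcomodule $\mathcal K_n$.

By Proposition 4.1, $a^{-1}Z$ is generated by classes $f\otimes gf$ with $f\in a^{-1}\mathcal B_n$ and $g\in P$. Such a class maps to $\phi_*(g)f^2$. This lies in $a^{-1}\mathcal K_n$, by (7) and the relation in $\mathcal A$.

The module $\mathcal A/\mathcal K_n$ is free of finite type. So the composite $Z\to\mathcal A/\mathcal K_n$ factors through a map

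$$K\to J\otimes K',\qquad K'=(\mathcal A/\mathcal K_n)^+.$$

Let the $\omega_j$ act as zero on $K'$. To apply Lemma 5.2, we check that $\overline{K'}$ has no nonzero primitives of Chow degree $\ge2$.

Suppose $x\in\overline{\mathcal A}$ has $c(x)\ge2$ and $\psi x-1\otimes x\in\overline{\mathcal A}\otimes\overline{\mathcal K}_n$. Let $\gamma$ be the functional that takes the coefficient of one of the monomials $\tau_0,\dots,\tau_{n+1},\xi_1,\dots,\xi_{n+1}$. It kills both $x$ and $\overline{\mathcal K}_n$, so $(1\otimes\gamma)\psi x=0$. The operators $(1\otimes\gamma)\psi$ are the derivations

$$\frac{\partial}{\partial\tau_i}\quad(0\le i\le n+1),\qquad \frac{\partial}{\partial\xi_j}+\tau_0\frac{\partial}{\partial\tau_j}\quad(1\le j\le n+1).$$

Their common kernel is $\overline{\mathcal K}_n$, so $x\in\overline{\mathcal K}_n$. Lemma 5.2 now gives $\varepsilon(Z)\subset\mathcal K_n$.

Finally, for each monomial $b$ of $\overline{\mathcal K}_n$, choose $z_b\in Z$ whose reduction is detected by $b$ in (9). By Lemma 5.1, the classes $\omega_Iz_b$ form a basis of $Z$. The classes $\varepsilon(z_b)$ reduce to the monomials $b$, so they form a basis of $\mathcal K_n$. This proves (a) and completes the proof of Theorem 2. ∎

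## References

* **[AK]** G. Angelini-Knoll, *Syntomic cohomology of truncated Brown–Peterson spectra*, arXiv:2602.14380.
* **[AKKQ]** G. Angelini-Knoll, H. J. Kong and J. D. Quigley, *Real syntomic cohomology*, arXiv:2505.24734.
* **[AR]** V. Angeltveit and J. Rognes, *Hopf algebra structure on topological Hochschild homology*, Algebr. Geom. Topol. 5 (2005).
* **[BR]** R. R. Bruner and J. Rognes, *Differentials in the homological homotopy fixed point spectral sequence*, Algebr. Geom. Topol. 5 (2005).
* **[BW]** M. Behrens and D. Wilson, *A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem*, Proc. Amer. Math. Soc. 146 (2018).
* **[CGKMQ]** M. Cho, T. Gerhardt, L. Keenan, J. C. Moreno and J. D. Quigley, *On homological Real trace methods*, arXiv:2608.04297.
* **[DMP]** E. Dotto, K. Moi and I. Patchkoria, *On the geometric fixed-points of real topological cyclic homology*, arXiv:2106.04891.
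* **[DMPR]** E. Dotto, K. Moi, I. Patchkoria and S. P. Reeh, *Real topological Hochschild homology*, J. Eur. Math. Soc. 23 (2021).
* **[HHR]** M. A. Hill, M. J. Hopkins and D. C. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
* **[HK]** P. Hu and I. Kriz, *Real-oriented homotopy theory and an analogue of the Adams–Novikov spectral sequence*, Topology 40 (2001).
* **[L]** T. Lawson, *Secondary power operations and the Brown–Peterson spectrum at the prime 2*, Ann. of Math. 188 (2018).
* **[QZ]** R. Quinn and Q. Zhu, *Structured quotients in Real homotopy theory*, arXiv:2606.25898.
* **[W1]** D. Wilson, *Power operations for $H\underline{\mathbb F}_2$ and a cellular construction of $BP\mathbf R$*, arXiv:1611.06958.
* **[W2]** D. Wilson, *$C_2$-equivariant homology operations: results and formulas*, arXiv:1905.00058.
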